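# Growth of Ш under isogeny in towers: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. and V. Dokchitser determined how the ratio of the Tate–Shafarevich groups of isogenous elliptic curves, or of isogenous semistable abelian varieties, grows in $l$-adic Lie towers. We give a short proof of their three main theorems. It replaces their analysis by Kodaira type and residue characteristic with two uniform arguments: an increasing chain of groups of order at most 4 stabilises, and Weierstrass coordinates can be averaged over a Galois group.

## 1. Introduction

Fix primes $p$ and $l$, possibly equal. Let $\phi:A\to A'$ be an isogeny of abelian varieties over a number field $K$, with dual $\phi^t:A'^t\to A^t$. We write $E,E'$ when they are elliptic curves.

For a finite extension $F/K$, let $S(A/F)$ be the $p^\infty$-Selmer group and $D(A/F)\cong(\mathbb Q_p/\mathbb Z_p)^{\operatorname{rk}_pA/F}$ its divisible part. The finite group $\text{Ш}^\circ(A/F)=S(A/F)/D(A/F)$ is the $p$-primary Tate–Shafarevich group modulo its divisible part. Put
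$$
\operatorname{sh}(F)=\operatorname{ord}_p\frac{|\text{Ш}^\circ(A/F)|}{|\text{Ш}^\circ(A'/F)|},\qquad
\operatorname{sel}(F)=\operatorname{sh}(F)+\operatorname{ord}_p\frac{|D(A/F)[\phi]|}{|D(A'^t/F)[\phi^t]|}.
$$
We write $c$ for Tamagawa numbers and $\Delta_E$ for the minimal discriminant. The period is
$$
\Omega_A=\prod_{v\nmid\infty}|\omega/\omega_v|_v\prod_{v\mid\infty}\int_{A(K_v)}|\omega|_v,
$$
where $\omega\neq0$ is an invariant form of top degree on $A/K$ and $\omega_v$ is a Néron form at $v$.

An *$l$-adic Lie tower* of dimension $d$ is a Galois extension $K_\infty/K$ whose group is a closed $d$-dimensional subgroup of some $\mathrm{GL}_N(\mathbb Z_l)$. Its layer $K_n$ is the fixed field of the kernel of reduction modulo $l^n$. A $\mathbb Z_l$-extension with its usual layers is an example.

**Theorem A.** *Let $K=\mathbb Q$ and let $K_\infty$ be its cyclotomic $\mathbb Z_l$-extension. For an isogeny $\phi:E\to E'$ and all large $n$,*
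$$\operatorname{sh}(K_n)=\mu l^n+\nu+\epsilon(n),\qquad \nu\in\mathbb Z,\quad|\epsilon(n)|<7,$$
*where*
$$
\mu=\operatorname{ord}_p\frac{\Omega_{E'}}{\Omega_E}+\begin{cases}\frac1{12}\operatorname{ord}_p(\Delta_{E'}/\Delta_E)&\text{if } l=p\text{ and }\operatorname{ord}_pj_E\ge0,\\0&\text{otherwise.}\end{cases}
$$
*If $l\ne p$ or $l\nmid\deg\phi$, then $\epsilon(n)=0$.*

**Theorem B.** *For a $\mathbb Z_l$-extension of any number field $K$ and an isogeny $\phi:E\to E'$,*
$$\operatorname{sel}(K_n)=\mu l^n+O(1),\qquad\mu=\operatorname{ord}_p\frac{\Omega_{E'}}{\Omega_E}+\sum_{v\text{ bad}}\mu_v,$$
*where, with $f_{K_v/\mathbb Q_p}$ the residue degree,*
$$
\mu_v=\begin{cases}\operatorname{ord}_p\bigl(c(E'/K_v)/c(E/K_v)\bigr)&\text{if $v$ splits completely in }K_\infty,\\
\frac1{12}f_{K_v/\mathbb Q_p}\operatorname{ord}_v(\Delta_{E'}/\Delta_E)&\text{if $l=p$, $v\mid p$ ramifies in $K_\infty$ and }\operatorname{ord}_vj_E\ge0,\\
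0&\text{otherwise.}\end{cases}
$$
*If $\operatorname{rk}_pE/K_n$ is bounded, the same formula holds for $\operatorname{sh}(K_n)$.*

**Theorem C.** *Let $K_\infty/K$ be an $l$-adic Lie tower of dimension $d$.*

1. *If $A$ is an elliptic curve, then $\operatorname{sel}(K_n)=\mu l^{dn}+O(l^{(d-1)n})$ for some $\mu\in\mathbb Q$.*
2. *Suppose that $A$ is semistable, or that $A$ is an elliptic curve that does not have additive potentially supersingular reduction at any infinitely ramified $v\mid p$. Then, with rational coefficients,*
$$\operatorname{sel}(K_n)=\mu l^{dn}+\mu_1l^{(d-1)n}+\dots+\mu_{d-1}l^n+O(1).$$
*If $A(K_n)[p^\infty]$ is bounded, the $O(1)$ term is a rational constant for large $n$.*
3. *If $\operatorname{rk}_pA/K_n$ is $O(l^{(d-1)n})$ in part 1, or $O(1)$ in part 2, the respective conclusions hold for $\operatorname{sh}(K_n)$.*

### Previous work

These are Theorems 1.1–1.3 of T. and V. Dokchitser [DD], who have $|\epsilon(n)|\le8\frac12$ in Theorem A. Earlier, Schneider [Sn] and Perrin-Riou [PR] computed the change of the Iwasawa $\mu$-invariant under isogeny for cotorsion Selmer groups.

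The proof in [DD] is the only one I know in full generality. It reduces the problem to local terms by the Cassels–Tate isogeny formula. To control these terms it uses:

- the case-by-case classification of local invariants of isogenous curves in [DD2];
- a refinement of Tate's algorithm, for tame extensions [DD3];
- a theorem of Betts and V. Dokchitser on Tamagawa numbers [BD];
- Ogg's formula, and results of Kraus, Kramer–Tunnell and Papadopoulos in residue characteristics 2 and 3;
- an appendix on conductors of Galois representations in extensions.

### What is new

The contribution is a local argument that uses none of these five items. Section 3 treats everything except potentially supersingular reduction above $p$. It shows that the local terms stabilise without computing them. Section 4 treats the remaining case with one averaging lemma, which covers tame and wild towers and all $p$ at once. The constant 7 is a by-product.

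We retain the general theorems that [DD] also relies on: arithmetic duality, the theory of Néron models, and Sen's theorem. Theorem A also needs the theorems of Kato, Rohrlich and Ribet, and the usual bound on conductor exponents over $\mathbb Q_p$. Each is stated where it is used. From the Kodaira–Néron classification we need only that $c\le4$ for additive reduction.

Several ideas come from elsewhere. The global reduction and the final summation follow [DD]. The quantity $\min_i\operatorname{val}(a_i)/i$ is used in [DD3], and passing to large unramified extensions is a device of [DD2, §4]. Liu and Lu [LL, §4] bound discriminants in terms of the different by descending Weierstrass bases. Lemma 4 is a scale-invariant variant of their idea, which loses nothing in degree prime to $p$. Lemma 5 is a classical trace estimate in the style of Tate [T] and Coates–Greenberg [CG].

## 2. Reduction to local terms

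For a finite extension $F$ of a completion $K_v$, put
$$h(F)=\operatorname{ord}_p\frac{|A'(F)/\phi A(F)|}{|A(F)[\phi]|}.$$
For a finite extension $F$ of $K$, put
$$\tau(F)=\operatorname{ord}_p\frac{|A(F)[p^\infty]|\,|A^t(F)[p^\infty]|}{|A'(F)[p^\infty]|\,|A'^t(F)[p^\infty]|}.$$
The first lemma is the Cassels–Tate isogeny formula, essentially in the form of [DD1, Theorem 4.3].

**Lemma 1.** *We have $\operatorname{sel}(F)=\tau(F)+\sum_wh(F_w)$, summed over all places of $F$.*

*Proof.* Isogenies are surjective on divisible parts, so $|S(A)[\phi]|=|D(A)[\phi]|\cdot|\text{Ш}^\circ(A)[\phi]|$, and likewise for $\phi^t$. The Cassels–Tate pairing is a perfect duality between $\text{Ш}^\circ(A)$ and $\text{Ш}^\circ(A^t)$, for which dual isogenies are adjoint [M, §I.6]. So $\text{Ш}^\circ(A'^t)[\phi^t]$ is dual to the cokernel of $\phi:\text{Ш}^\circ(A)\to\text{Ш}^\circ(A')$. Therefore
$$p^{\operatorname{sel}(F)}=|S(A)[\phi]|\,/\,|S(A'^t)[\phi^t]|.$$
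Let $\mathrm{Sel}^\phi$ be the $p$-part of the $\phi$-Selmer group. Kummer theory gives an exact sequence
$$0\to A(F)[\phi][p^\infty]\to A(F)[p^\infty]\to A'(F)[p^\infty]\to\mathrm{Sel}^\phi\to S(A)[\phi]\to0,$$
and similarly for $\phi^t$. The Greenberg–Wiles formula [NSW, 8.7.9], with local Tate duality, says that
$$\operatorname{ord}_p\frac{|\mathrm{Sel}^\phi|}{|\mathrm{Sel}^{\phi^t}|}=\operatorname{ord}_p\frac{|A(F)[\phi]|}{|A'^t(F)[\phi^t]|}+\sum_wh(F_w).$$
Substituting the two exact sequences proves the lemma. ∎

**Lemma 2.** *The sequence $\tau(K_n)$ is bounded, and $\operatorname{sel}(K_n)-\operatorname{sh}(K_n)=O(\operatorname{rk}_pA/K_n)$. If $A(K_n)[p^\infty]$ is bounded, then $\tau(K_n)$ is eventually constant. If $\operatorname{rk}_pA/K_n$ is bounded as well, then $\operatorname{sel}(K_n)-\operatorname{sh}(K_n)$ is eventually constant.*

*Proof.* Any two of $A,A',A^t,A'^t$ are joined by isogenies in both directions. So they have equal Selmer coranks, and the orders of their $p$-primary torsion groups have bounded ratios. This gives the claims about $\tau$. The estimate for $\operatorname{sel}-\operatorname{sh}$ holds because the kernels defining it are killed by $\deg\phi$.

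For the last claim, let $B$ be any of the four varieties. The kernel of $D(B/K_m)\to D(B/K_n)$ lies in $H^1(K_n/K_m,B(K_n)[p^\infty])$, so it is killed by a fixed integer $N$. Hence the coranks are nondecreasing, and are constant from some $m$ on. For this $m$ the maps are surjective, and their kernels form an increasing chain in the finite group $D(B/K_m)[N]$. So $D(B/K_n)\to D(B/K_{n+1})$ is an isomorphism for large $n$. These isomorphisms commute with $\phi$ and $\phi^t$. ∎

Now let $F/K_v$ be finite. Put
$$\gamma(F)=\operatorname{ord}_p\frac{c(A'/F)}{c(A/F)}\quad(v\nmid\infty),\qquad\gamma(F)=h(F)\quad(v\mid\infty).$$
For $v\mid p$, let $\operatorname{val}$ be the valuation with $\operatorname{val}(p)=1$, and put
$$\alpha(F)=\operatorname{val}(\phi^*\omega'_F/\omega_F),$$
where $\omega_F,\omega'_F$ are Néron forms of $A,A'$ over $F$. For $v\nmid p$ put $\alpha=0$.

At a finite place, the quotient defining $h(F)$ equals $|\phi^*\omega_F'/\omega_F|_F^{-1}\,c(A'/F)/c(A/F)$ [Sf, Lemma 3.8]. Thus
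$$h(F)=\gamma(F)\quad(v\nmid p),\qquad h(F)=\gamma(F)+[F:\mathbb Q_p]\,\alpha(F)\quad(v\mid p).\tag{1}$$

For each $v$ choose a place of $K_\infty$ above it, and let $K_{n,v}$ be the corresponding completion of $K_n$. Let $g_{v,n}$ be the number of places of $K_n$ above $v$. Lemma 1 becomes
$$\operatorname{sel}(K_n)=\tau(K_n)+\sum_vg_{v,n}\,\gamma(K_{n,v})+[K_n:K]\sum_{v\mid p}[K_v:\mathbb Q_p]\,\alpha(K_{n,v}).\tag{2}$$
Only the archimedean places and the bad places of $A/K$ contribute to the first sum.

Finally, compute the periods using forms with $\omega=\phi^*\omega'$. At an archimedean place, change of variables shows that the ratio of the two integrals is $|A'(K_v)/\phi A(K_v)|/|A(K_v)[\phi]|$. Hence
$$\operatorname{ord}_p\frac{\Omega_{A'}}{\Omega_A}=\sum_{v\mid\infty}\gamma(K_v)+\sum_{v\mid p}[K_v:\mathbb Q_p]\,\alpha(K_v).\tag{3}$$

## 3. Local terms that stabilise

Néron models commute with unramified base change. In the semistable case their identity components commute with every finite base change [BLR, §§7.2, 7.4]. In both situations $\alpha$ does not change.

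**Proposition 3.** *Let $v$ be finite, and let $K_v=F_0\subset F_1\subset\cdots$ be any tower of finite extensions. Then $\gamma(F_n)$ and $\alpha(F_n)$ are eventually constant in each of these cases:*

- *(a) $F_{n+1}/F_n$ is unramified for large $n$;*
- *(b) $A$ is semistable over some $F_m$;*
- *(c) $A=E$ is an elliptic curve, and either $v\nmid p$ or $E$ is not potentially supersingular at $v$.*

*In case (c), $\alpha(F_n)=\alpha(F_0)$ for all $n$.*

*Proof.* In (a) and (b) only $\gamma$ needs an argument.

(a) For large $n$, each Tamagawa number counts the points of a fixed finite group scheme over an increasing sequence of fields. So it stabilises.

(b) This is a result of [BD], which we prove directly. Let $X,Y$ be the character lattices of the toric parts of the reductions of $A,A^t$ over $F_m$. The monodromy pairing gives a Galois-equivariant injection $u:Y\to X^*=\operatorname{Hom}(X,\mathbb Z)$. The geometric component group over $F_n$ is $\operatorname{coker}(e_nu)$, where $e_n=e(F_n/F_m)$ [G, §§10–11].

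The Galois group of the residue field of $F_n$ acts on these lattices, and on those of $A'$, through a finite group. This group decreases with $n$, so it is eventually a fixed group $H$. The cohomology sequence then gives
$$c(A/F_n)=e_n^{\operatorname{rank}X^H}\cdot\bigl|(X^*)^H/uY^H\bigr|\cdot\bigl|\ker\bigl(e_nu:H^1(H,Y)\to H^1(H,X^*)\bigr)\bigr|.$$
Since $e_n\mid e_{n+1}$, the kernels increase inside the finite group $H^1(H,Y)$, so they stabilise. The rank of $X^H$ is an isogeny invariant, so the power of $e_n$ cancels in $\gamma(F_n)$.

(c) Both $\gamma$ and $\alpha$ are additive under composition of isogenies. They are independent of the field for multiplication by an integer, and they vanish for isogenies of degree prime to $p$. By factoring $\phi$ we may therefore assume that $\deg\phi=p$. We may also replace $\phi$ by $\phi^t$.

Choose a finite Galois extension $L/F_0$ over which $E$ is semistable. On the formal group of $E/L$, the map $[p]=\phi^t\phi$ is an isomorphism if $v\nmid p$, and its reduction has height one if $v\mid p$. Heights add under composition, so one of $\phi,\phi^t$ is an isomorphism of formal groups. Assume it is $\phi$. Then $\alpha(L)=0$.

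Let $\hat E\subset E(\bar F_0)$ and $\hat E'\subset E'(\bar F_0)$ be the groups of points of these formal groups. They are stable under $\operatorname{Gal}(\bar F_0/F_0)$, and $\phi:\hat E\to\hat E'$ is an equivariant bijection. It is therefore bijective on $F$-rational points for every finite $F/F_0$. Let $R(F)$ be the finite image of $E(F)$ in $E(\bar F_0)/\hat E$, and define $R'(F)$ likewise. The snake lemma gives
$$h(F)=\operatorname{ord}_p\bigl(|R'(F)|/|R(F)|\bigr).\tag{4}$$

Suppose $E/F$ has additive reduction. The base change map from its Néron model to the Néron model over $FL$ kills the identity component $\mathbb G_a$ of the special fibre. Indeed, $\mathbb G_a$ has no nonzero homomorphism to a torus or an elliptic curve. So points of $E(F)$ that reduce to the identity component lie in $\hat E$. The same holds for $E'$, and hence
$$|R(F)|\le c(E/F)\le4,\qquad|R'(F)|\le c(E'/F)\le4.\tag{5}$$

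We claim that $\alpha(F)=0$ for every $F$. If $E/F$ is semistable, then $\alpha(F)=\alpha(FL)=\alpha(L)=0$. Otherwise, as we run through the unramified extensions of $F$, the value of $\alpha$ is fixed, while $h$ and $\gamma$ stay bounded by (4) and (5). So (1) forces $\alpha(F)=0$.

Thus $\gamma=h$. If $E$ becomes semistable in the tower, apply (b). Otherwise $R(F_n)$ and $R'(F_n)$ are increasing chains of groups of order at most 4, so (4) is eventually constant. ∎

## 4. Averaging Weierstrass equations

In this section $v\mid p$ and $k=K_v$. The fields $F,L,M$ are finite extensions of $k$, and $e_F$ is the ramification index of $F/\mathbb Q_p$.

For a Weierstrass equation $W$ of $E$, not necessarily integral, with coefficients $a_i$, put
$$m(W)=\min_i\frac{\operatorname{val}(a_i)}i,\qquad\rho(W)=\frac{\operatorname{val}(\Delta_W)}{12}-m(W).$$
The discriminant is an integer polynomial of weight 12 in the $a_i$. So $\rho(W)\ge0$, and $\rho(W)$ is unchanged by the rescaling $a_i\mapsto u^{-i}a_i$.

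Let $\rho(F)$ be the least value of $\rho(W)$ among equations for $E$ over $F$. It exists and is rational, because the values lie in $\frac1{12e_F}\mathbb Z_{\ge0}$. Let $\delta(F)$ be one twelfth of the valuation of the minimal discriminant of $E/F$. A minimal equation has $m(W)\ge0$, and any equation can be rescaled over $F$ so that $0\le m(W)<1/e_F$. Hence
$$\rho(F)\le\delta(F)<\rho(F)+1/e_F.\tag{6}$$

Define $\delta'$ in the same way for $E'$. If $\omega_W$ is the invariant differential of $W$, then $\Delta_W\,\omega_W^{12}$ does not depend on $W$. So $\operatorname{val}(\omega_F/\omega_k)=\delta(k)-\delta(F)$, and
$$\alpha(F)=\alpha(k)+\bigl(\delta'(k)-\delta(k)\bigr)+\bigl(\delta(F)-\delta'(F)\bigr).\tag{7}$$

**Lemma 4 (averaging).** *If $M/F$ is Galois and $\theta\in M$ has $\operatorname{Tr}_{M/F}\theta=1$, then*
$$\rho(M)\le\rho(F)\le\rho(M)-\operatorname{val}\theta.$$

*Proof.* The first inequality is clear. For the second, recall that two equations have the same differential exactly when their coordinates are related by
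$$x=x'+r,\qquad y=y'+sx'+t.$$
They then have the same discriminant. If one equation and $r,s,t$ are integral, so is the other equation. Conversely, if both equations are integral, then $r$, $s$, $t$ are successively integral, by the monic relations [S1, §III.1]
$$
\begin{aligned}
rb_6'-b_8'&=r^4-b_4r^2-2b_6r-b_8,\\
a_2'&=a_2-sa_1+3r-s^2,\\
a_6'&=a_6+ra_4+r^2a_2+r^3-ta_3-rta_1-t^2.
\end{aligned}
$$
Rescaling over an extension field gives the following for any $m\in\mathbb Q$. If one of the two equations has $m(\cdot)\ge m$, then the other does if and only if
$$\operatorname{val}r\ge2m,\qquad\operatorname{val}s\ge m,\qquad\operatorname{val}t\ge3m.\tag{8}$$

Choose $W$ over $M$ with $\rho(W)=\rho(M)$, rescaled so that $\omega_W$ is defined over $F$. Let $x,y\in M(E)$ be its coordinates and put $m=m(W)$. For $\sigma\in\operatorname{Gal}(M/F)$, the conjugate equation has the same differential and the same value of $m(\cdot)$. So
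$$\sigma x=x+r_\sigma,\qquad\sigma y=y+s_\sigma x+t_\sigma,$$
with $r_\sigma,s_\sigma,t_\sigma$ satisfying (8). Now average:
$$x^*=\sum_\sigma\sigma(\theta x)=x+r,\qquad y^*=\sum_\sigma\sigma(\theta y)=y+sx+t,$$
where $r=\sum_\sigma\sigma(\theta)r_\sigma$, and similarly for $s$ and $t$.

The functions $x^*,y^*$ are Galois invariant. So they are the coordinates of an equation $W^*$ over $F$, with the same discriminant as $W$. Since $\operatorname{val}\theta\le0$, the elements $r,s,t$ satisfy (8) with $m+\operatorname{val}\theta$ in place of $m$. Hence $m(W^*)\ge m+\operatorname{val}\theta$, that is, $\rho(W^*)\le\rho(M)-\operatorname{val}\theta$. ∎

The next lemma supplies $\theta$. Superscripts denote ramification groups in the upper numbering.

**Lemma 5.** *Let $F/k$ and $L/k$ be Galois, and put $G=\operatorname{Gal}(F/k)$. Let $\beta\ge0$ be such that $\operatorname{Gal}(L/k)^z=1$ for all $z>\beta$. Then some $\theta\in FL$ has $\operatorname{Tr}_{FL/F}\theta=1$ and*
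$$-\operatorname{val}\theta\le\frac{\psi_F(\beta)}{e_F},\qquad\text{where}\quad\psi_F(\beta)=\int_0^\beta(G^0:G^z)\,dz.$$

*Proof.* Put $M=FL$ and $H=\operatorname{Gal}(M/k)$. With $\mathfrak D$ denoting the different, set
$$\lambda(M/F)=\operatorname{val}\mathfrak D_{M/F}-1/e_F+1/e_M.$$
This quantity is additive in towers. A fractional ideal of $M$ has trace contained in $\mathfrak m_F$ exactly when it lies in $\mathfrak m_F\mathfrak D_{M/F}^{-1}$. The ideal of valuation $-\lambda(M/F)$ does not, so it contains an element of trace 1.

It remains to bound $\lambda(M/F)$. Hilbert's formula $e_M\operatorname{val}\mathfrak D_{M/k}=\sum_{i\ge0}(|H_i|-1)$, rewritten in the upper numbering [Se, Ch. IV], reads
$$e_k\,\lambda(M/k)=\int_0^\infty\bigl(1-|H^z|^{-1}\bigr)\,dz.$$
The same formula holds for $F/k$. The map $H^z\to G^z$ is surjective. For $z>\beta$ it is also injective, because $H^z$ acts trivially on $L$. Subtracting the two formulas gives
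$$e_k\,\lambda(M/F)=\int_0^\beta\bigl(|G^z|^{-1}-|H^z|^{-1}\bigr)\,dz\le\int_0^\beta|G^z|^{-1}\,dz.$$
Multiply by $|G^0|=e_F/e_k$. ∎

If $E$ has good reduction over $L$, then $\rho(FL)=0$. In that case (6) and Lemmas 4 and 5, applied to both curves, give
$$0\le\delta(F),\ \delta'(F)<\frac{1+\psi_F(\beta)}{e_F}.\tag{9}$$

## 5. Proofs of the theorems

We use a standard fact about a closed subgroup $H\subset\mathrm{GL}_N(\mathbb Z_l)$. For large $n$, its image modulo $l^n$ has order $C\,l^{n\dim H}$, with $C\in\mathbb Q_{>0}$. Indeed, for large $n$ the logarithm identifies the $n$th congruence subgroup of $H$ with $l^n\Lambda$, where $\Lambda=\operatorname{Lie}(H)\cap M_N(\mathbb Z_l)$, and each successive quotient with $\Lambda/l\Lambda$.

So if $d_v$ is the dimension of the decomposition group at $v$, then for large $n$
$$[K_n:K]=C\,l^{dn},\qquad g_{v,n}=C_v\,l^{(d-d_v)n},\qquad C,C_v\in\mathbb Q_{>0}.\tag{10}$$

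**Proposition 6.** *Let $v\mid p$ be infinitely ramified in an $l$-adic Lie tower, and let $E$ have potentially good reduction at $v$. Then $|\gamma(K_{n,v})|\le2$ and*
$$\alpha(K_{n,v})=\alpha_\infty+O(l^{-n})\qquad\text{for some }\alpha_\infty\in\mathbb Q.$$
*If $l=p$, then $\alpha_\infty=\alpha(K_v)+\delta'(K_v)-\delta(K_v)$.*

*Proof.* Write $F_n=K_{n,v}$. The reduction over $F_n$ is good or additive, so the Tamagawa numbers are at most 4. This bounds $\gamma$. The inertia group has positive dimension, so $1/e_{F_n}=O(l^{-n})$.

Suppose $l\ne p$. For $n\ge1$, the extension $F_n/F_1$ is Galois of $l$-power degree. Lemma 4 with the unit $\theta=1/[F_n:F_1]$ gives $\rho(F_n)=\rho(F_1)\in\mathbb Q$. By (6), $\delta(F_n)=\rho(F_1)+O(l^{-n})$. The same holds for $E'$, and (7) gives the claim.

Suppose $l=p$. By Sen's theorem [Sen], in a $p$-adic Lie Galois group $G$ over a $p$-adic field, every $G^\beta$ with $\beta\ge0$ is open in the inertia group $G^0$. Apply this to $G=\operatorname{Gal}(\bigcup F_n/K_v)$. Fix a finite Galois extension $L/K_v$ over which $E$ has good reduction, and $\beta$ as in Lemma 5. Then $\psi_{F_n}(\beta)\le\beta\,(G^0:G^\beta)$ for all $n$. By (9), $\delta(F_n)$ and $\delta'(F_n)$ are $O(l^{-n})$, and (7) again gives the claim. ∎

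### Proof of Theorem C

We may assume $d\ge1$, since otherwise the tower is eventually constant. At an archimedean place, $K_{n,v}$ is eventually constant, and so is $\gamma(K_{n,v})$.

Under the hypotheses of part 2, Proposition 3 applies at every finite place. By (2) and (10), $\operatorname{sel}(K_n)-\tau(K_n)$ is then, for large $n$, a polynomial in $l^n$ of degree at most $d$ with rational coefficients. Part 2 follows from Lemma 2.

For a general elliptic curve, Proposition 6 covers the finite places not covered by Proposition 3. At such a place $d_v\ge1$, so its contribution to (2) is a rational multiple of $l^{dn}$ plus $O(l^{(d-1)n})$. This proves part 1. Part 3 follows from Lemma 2. ∎

### Proof of Theorem B

A completely split place contributes $l^n\gamma(K_v)$ to the first sum in (2). This includes every archimedean place, since $\mathbb Z_l$ is torsion-free. At any other place $g_{v,n}$ is bounded, and so is $\gamma(K_{n,v})$, by Propositions 3 and 6.

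Now let $v\mid p$. If $v$ is unramified in $K_\infty$, then $\alpha(K_{n,v})=\alpha(K_v)$. The same holds if $\operatorname{ord}_vj_E<0$, by Proposition 3(c). Otherwise $l=p$, because a $\mathbb Z_l$-extension is unramified outside $l$, and the inertia group is infinite. Proposition 6 then gives
$$[K_v:\mathbb Q_p]\bigl(\alpha(K_{n,v})-\alpha(K_v)\bigr)=\tfrac1{12}f_{K_v/\mathbb Q_p}\operatorname{ord}_v(\Delta_{E'}/\Delta_E)+O(l^{-n}).$$
Substitute into (2), and apply (3) and Lemma 2. ∎

### Proof of Theorem A

In the cyclotomic $\mathbb Z_l$-extension of $\mathbb Q$, the torsion of $E(K_n)$ is bounded [Ri]. Also $\operatorname{rk}_pE/K_n$ is bounded for every $p$, by modularity and the theorems of Kato [K, Corollary 14.3] and Rohrlich [Ro]. So $\tau(K_n)$ and $\operatorname{sel}(K_n)-\operatorname{sh}(K_n)$ are eventually constant integers, by Lemma 2.

No finite prime splits completely in this tower. Hence for each prime $v\ne p$, the integer $g_{v,n}\gamma(K_{n,v})$ is eventually constant, by Proposition 3(c). Put $F_n=K_{n,p}$. By (2) and (3), there is $\nu\in\mathbb Z$ such that for large $n$
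$$\operatorname{sh}(K_n)=l^n\operatorname{ord}_p\frac{\Omega_{E'}}{\Omega_E}+\nu+g_{p,n}\gamma(F_n)+l^n\bigl(\alpha(F_n)-\alpha(\mathbb Q_p)\bigr).$$
If $l\ne p$, so that $p$ is unramified, or if $\operatorname{ord}_pj_E<0$, then the last term vanishes and the preceding one is eventually constant, by Section 3. The theorem then holds with $\epsilon(n)=0$.

Otherwise $l=p$, $g_{p,n}=1$, $e_{F_n}=p^n$, and $E$ has potentially good reduction at $p$. By (7), the stated formula holds with
$$\epsilon(n)=\gamma(F_n)+p^n\bigl(\delta(F_n)-\delta'(F_n)\bigr).\tag{11}$$
To bound this we make (9) explicit.

Take $L=\mathbb Q_p(E[N])$ with $N\in\{3,5\}$ and $N\neq p$. Then $E$ has good reduction over $L$ [S2, IV.10.3]. Put $H=\operatorname{Gal}(L/\mathbb Q_p)$. If $L/\mathbb Q_p$ is tame, take $\beta=0$. Otherwise let $\beta$ be the largest upper ramification break of $H$.

For $0<z\le\beta$, the group $H^z$ is a nontrivial $p$-subgroup of $\mathrm{SL}_2(\mathbb F_N)$, so it fixes no nonzero vector. In the wild case the conductor exponent of $E$ is therefore
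$$2+\int_0^\infty\operatorname{codim}E[N]^{H^z}\,dz=2+2\beta.$$
Conductor exponents over $\mathbb Q_p$ are at most $8$, $5$, $2$ for $p=2$, $p=3$, $p\ge5$ respectively [S2, IV.10.4]. So $\beta$ is at most $3$, $\frac32$, $0$ respectively.

For $z>0$, the group $\operatorname{Gal}(F_n/\mathbb Q_p)^z$ is the image of $1+p^{\lceil z\rceil}\mathbb Z_p$ [Se, IV §4]. Hence $\psi_{F_n}(\beta)$ is at most $2+2=4$ for $p=2$, at most $1+\frac32$ for $p=3$, and $0$ for $p\ge5$. By (9), both $p^n\delta(F_n)$ and $p^n\delta'(F_n)$ lie in $[0,5)$. Since $|\gamma(F_n)|\le2$, formula (11) gives $|\epsilon(n)|<7$.

Finally, if $l=p\nmid\deg\phi$, then $\operatorname{sh}(K_n)=0$ for all $n$. The formula just proved forces $\mu=0$, and we may take $\nu=\epsilon(n)=0$. ∎

**Remark.** For odd $p$, [DD, §8] also records the finer bounds $|\epsilon(n)|\le\frac23$ for $p>3$ and $|\epsilon(n)|\le\frac32$ for $p=3$. Their argument applies directly to (11). By Ogg's formula, the integers $12p^n\delta(F_n)$ and $12p^n\delta'(F_n)$ differ by at most 8, and for $p=3$, $n\ge1$ both are multiples of 3. Moreover $\gamma(F_n)=0$ for $p>3$, and $|\gamma(F_n)|\le1$ for $p=3$.
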